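\documentclass[a4paper,12pt]{amsproc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[MULTIPLICITY OF HYPERELLIPTIC INTEGRALS]{THE MULTIPLICITY OF
HYPERELLIPTIC INTEGRALS FROM A SINGLE FIBER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=y^2-f(x)$, with $\deg f=n+1$, and let $I(t)$ be the integral of
$p(x)y\,dx$, $\deg p<n$, along a horizontal family of cycles in the curves
$\{H=t\}$. C.~Moura proved, for $H$ of Morse type, that
$\ord I\leq n-1+\frac{n(n-1)}{2}$ at every regular value of $H$, unless
$I\equiv0$. We give a short and elementary proof, valid for every $f$.
It takes place on one fiber. An integration by parts shows that the
derivatives of $I$ at the given point are governed by a recurrence of size
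$n$, whose matrix is affine in the order $k$ of differentiation. The bound
then follows because a nonzero polynomial in $k$ of degree at most
$\frac{n(n-1)}{2}$ cannot vanish at all of $0,1,\ldots,\frac{n(n-1)}{2}$.
For a form of arbitrary weighted degree $d$, the same argument gives
$\ord I\leq \frac{n^2}{2}-1+\frac{n}{n+1}\,d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\in\C[x,y]$ and let $\omega$ be a polynomial 1-form. Near a value $t_0$
over which $H$ is a locally trivial fibration, a cycle of $\{H=t_0\}$ extends
to a continuous, or horizontal, family of cycles $\delta(t)\subset\{H=t\}$.
The Abelian integral $I(t)=\oint_{\delta(t)}\omega$ is then analytic at $t_0$,
and one would like to bound its order of vanishing in terms of the degrees of
$H$ and $\omega$. This is a local version of the infinitesimal Hilbert 16th
problem. For real data and a family of ovals, if $I\not\equiv0$, then
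$\ord_{t_0}I$ bounds the number of limit cycles of $dH+\epsilon\omega=0$ that
bifurcate from $\delta(t_0)$. For the global count of zeros, see the recent
work of G.~Dong, C.~Liu and Y.~Sun \cite{DLS} and its references.

P.~Marde\v si\'c \cite{Mar} bounded the multiplicity for generic $H$. He
observed that the Wronskian of the periods of $\omega$ is a rational function
of $t$, and estimated its poles. C.~Moura \cite[Theorem 2]{Mou} treated
hyperelliptic polynomials of Morse type and degree $n+1$, and obtained the
bound $n-1+\frac{n(n-1)}{2}$ for linear combinations of the Petrov forms
$x^{i-1}y\,dx$, $1\leq i\leq n$. Her proof compares the Wronskian with a
determinant built from the Picard-Fuchs system. It relies on the determinant
of the period matrix, the Picard-Lefschetz formula, an exactness criterion of
L.~Gavrilov, and the expansions of the periods at the critical values. For odd
$n$ the Wronskian can vanish identically, which calls for a study of the
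residues at infinity and a second argument with a smaller system.

We prove Moura's theorem without any of these tools, and without the Morse
assumption. The point is to keep $t=t_0$ fixed, and to take as variable the
order $k$ of the derivative $I^{(k)}(t_0)$. Then no analytic continuation
occurs, there are no singular points to examine, and the parity of $n$ plays no
role. The proof has two steps, both given in full: an observation on linear
recurrences (Section 2) and an integration by parts (Section 3.1). Section 3.3
treats forms of any degree and gives explicit constants in
\cite[Theorem 3]{Mou}.

Both steps have antecedents. The integration by parts is Hermite's classical
reduction of hyperelliptic integrals. It is used as a matrix recurrence in the
point counting algorithms of K.~Kedlaya \cite{Ked} and D.~Harvey \cite{Har},
and a similar division yields the Picard-Fuchs system in \cite{NY}. The
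iterated vectors and the use of Cramer's rule in Section 2 are the difference
analogue of a construction in \cite[Section 2]{Mou}. Related zero tests for
recurrences with polynomial coefficients are obtained from chains of modules in
\cite{BCSW}. D.~Batenkov and G.~Binyamini \cite{BB} used recurrences to bound
the number of vanishing moments of a function; their general estimate involves
the largest integer root of a leading coefficient. Here we need only
\textit{one} integer that is not a root, so that only a degree matters.

\section{Preliminaries on recurrences}

We first bound the number of initial zeros of a sequence produced by a linear
recurrence. The main result uses only the case $m=0$, where the vector $q$ is
constant.

\begin{thm}\label{rec}
Let $V$ be a complex vector space of dimension $n\geq1$, and let
$T(s)=T_0+sT_1$, where $T_0,T_1$ are endomorphisms of $V$. Let
$L_0,L_1,\ldots$ be linear forms on $V$ such that
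$$L_{k+1}=L_k\circ T(k),\qquad k\geq0.$$
Let $q(s)$ be a polynomial of degree at most $m$ with coefficients in $V$, and
put $u_k=L_k(q(k))$ and $D=\frac{n(n-1)}{2}+nm$. If $u_k=0$ for
$0\leq k\leq n-1+D$, then $u_k=0$ for all $k\geq0$.
\end{thm}

\begin{proof}
Identify $V$ with $\C^n$ and assume $q\neq0$. Define vectors in $\C[s]^n$ by
$$q_0=q,\qquad q_{j+1}(s)=T(s)\,q_j(s+1).$$
By induction on $j$, we have $\deg q_j\leq m+j$ and
\begin{equation}\label{shift}
L_k(q_j(k))=u_{k+j},\qquad k\geq0.
\end{equation}

Let $l\leq n$ be the first index such that $q_l$ lies in the $\C(s)$-span $E$
of $q_0,\ldots,q_{l-1}$. The map $v(s)\mapsto T(s)v(s+1)$ sends
$\sum r_i(s)q_i$ to $\sum r_i(s+1)q_{i+1}$. It therefore preserves $E$, and
every $q_j$ lies in $E$.

As $q_0,\ldots,q_{l-1}$ are independent, the matrix they form has a nonzero
$l\times l$ minor $\Delta(s)$, and
$$\deg\Delta\leq m+(m+1)+\cdots+(m+l-1)\leq D.$$
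By Cramer's rule, $\Delta\, q_j=\sum_{i<l}P_{ij}\,q_i$ with
\textit{polynomial} coefficients $P_{ij}(s)$. Choose $k\in\{0,1,\ldots,D\}$
with $\Delta(k)\neq0$. Set $s=k$ and apply $L_k$. By (\ref{shift}),
$$\Delta(k)\,u_{k+j}=\sum_{i<l}P_{ij}(k)\,u_{k+i},\qquad j\geq0.$$
The right hand side is zero, since $k+i\leq D+n-1$. Hence $u_{k+j}=0$ for all
$j\geq0$. The terms before $u_k$ vanish by hypothesis.
\end{proof}

\section{Order of the integrals}

\subsection{Petrov forms and recurrence on a fiber}

Let $H=y^2-f(x)$, where $f\in\C[x]$ has degree $n+1\geq2$, and let $t_0$ be a
regular value of $H$. Put $F=f+t_0$. The fiber $\{H=t_0\}$ is the curve
$y^2=F(x)$, and regularity means that $F$ and $F'$ are coprime. Let $V$ be the
$n$-dimensional space of polynomials in $x$ of degree less than $n$. The linear
combinations of the Petrov forms are the forms $p(x)y\,dx$ with $p\in V$.

Let $\delta(t)$ be a horizontal family of cycles, with integer or complex
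coefficients. Represent $\delta(t_0)$ by a combination $\delta$ of smooth loops
that avoid the finitely many points of the fiber where $y=0$. Define nonzero
numbers $\kappa_k$, $k\in\Z$, by $\kappa_0=1$ and
$\kappa_{k+1}=(\frac12-k)\kappa_k$, and set
$$L_k(p)=\kappa_k\oint_\delta p(x)\,y^{1-2k}\,dx,\qquad p\in\C[x].$$

For $t$ near $t_0$, the map
$(x,y)\mapsto\bigl(x,\;y\sqrt{1+(t-t_0)/y^2}\,\bigr)$ deforms $\delta$
continuously into a cycle of $\{H=t\}$, which thus represents $\delta(t)$.
Differentiation under the integral sign gives
\begin{equation}\label{der}
\frac{d^k}{dt^k}\Big|_{t=t_0}\oint_{\delta(t)}p(x)y\,dx=L_k(p),
\qquad k\geq0.
\end{equation}

Since $F$ is invertible modulo $F'$, and $\deg F'=n$, every $p\in\C[x]$ has a
unique decomposition
$$p=aF+bF',\qquad a\in V,\quad b\in\C[x],$$
and $a,b$ depend linearly on $p$. We define an operator on $\C[x]$, affine in
the parameter $s$, by
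$$T(s)\,p=\left(\tfrac12-s\right)a-b'.$$

\begin{lem}\label{red}
For every $k\in\Z$ we have $L_{k+1}=L_k\circ T(k)$. Moreover,
\begin{equation}\label{deg}
\deg_x T(s)p\leq\max(n-1,\ \deg p-n-1).
\end{equation}
In particular, $T(s)$ maps $V$ into $V$.
\end{lem}

\begin{proof}
On the fiber, $F=y^2$ and $F'dx=2y\,dy$. Therefore
$$\left(\tfrac12-k\right)(aF+bF')\,y^{-1-2k}dx
=\left(\left(\tfrac12-k\right)a-b'\right)y^{1-2k}dx
+d\left(b\,y^{1-2k}\right).$$
Multiply by $\kappa_k$ and integrate along $\delta$ to get the first assertion.
The polynomial $bF'=p-aF$ has degree at most $\max(2n,\deg p)$. Hence
$\deg b\leq\max(n,\deg p-n)$, and (\ref{deg}) follows.
\end{proof}

\subsection{Main result}

Theorem 2 of \cite{Mou} is the case of the following statement where
$f=x^{n+1}-\overline H(x)$, $\deg\overline H=n-1$, and $H$ is of Morse type.

\begin{thm}\label{main}
Let $H=y^2-f(x)$, with $\deg f=n+1\geq2$, and let
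$\omega=\sum_{i=1}^n c_i\,x^{i-1}y\,dx$, with $c_i\in\C$. Let $t_0$ be a
regular value of $H$ and $\delta(t)$ a horizontal family of cycles. If
$I(t)=\oint_{\delta(t)}\omega$ is not identically zero, then
$$\ord_{t_0}I\leq n-1+\frac{n(n-1)}{2}.$$
\end{thm}

\begin{proof}
Write $\omega=p(x)y\,dx$ with $p\in V$. By Lemma \ref{red}, Theorem \ref{rec}
applies to the restrictions of $T(s)$ and $L_k$ to $V$, with $q=p$ and $m=0$.
By (\ref{der}), $u_k=I^{(k)}(t_0)$. If these derivatives vanish for all
$k\leq n-1+\frac{n(n-1)}{2}$, then they all vanish, and the analytic function
$I$ is identically zero.
\end{proof}

\begin{rk}
The same bound holds for any system $(t\,\mathrm{Id}-A)\dot X=BX$ with constant
$n\times n$ matrices, which is the shape of the Picard-Fuchs system in
\cite{NY,Mou}. If $t_0$ is not an eigenvalue of $A$, differentiating $k$ times
gives
$$X^{(k+1)}(t_0)=(t_0\mathrm{Id}-A)^{-1}(B-k\,\mathrm{Id})\,X^{(k)}(t_0).$$
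After transposition, Theorem \ref{rec} shows that a linear combination of the
components of a solution is either identically zero, or of order at most
$n-1+\frac{n(n-1)}{2}$ at $t_0$.
\end{rk}

\subsection{Forms of arbitrary degree}

As in \cite{Mou}, give $x$ and $dx$ the weight $1$, give $y$ and $dy$ the
weight $\frac{n+1}{2}$, and call degree of a form the largest weight of its
monomials. Theorem 3 of \cite{Mou} bounds the multiplicity by an unspecified
affine function of this degree. We obtain the following explicit version.

\begin{thm}\label{gen}
Let $H$, $t_0$ and $\delta(t)$ be as in Theorem \ref{main}, and let $\omega$ be
a polynomial 1-form of degree $d$. If $I(t)=\oint_{\delta(t)}\omega$ is not
identically zero, then, with $m=\left\lfloor\frac{d}{n+1}-\frac12\right\rfloor$,
$$\ord_{t_0}I\leq n-1+\frac{n(n-1)}{2}+nm
\leq\frac{n^2}{2}-1+\frac{n}{n+1}\,d.$$
\end{thm}

\begin{proof}
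We have $2y\,dy=f'dx$ on every fiber. So, on every fiber and modulo exact
forms,
\begin{align*}
x^iy^j\,dy&\equiv-\frac{i}{j+1}\,x^{i-1}y^{j+1}\,dx,\\
x^iy^j\,dx&\equiv-\frac{j}{2(i+1)}\,x^{i+1}f'(x)\,y^{j-2}\,dx
\qquad(j\geq2),
\end{align*}
while $x^i\,dx\equiv0$. These substitutions do not depend on $t$ and do not
raise the degree. We may thus assume that $\omega=p(x)y\,dx$, with $p\neq0$ and
$\deg p+1+\frac{n+1}{2}\leq d$. Then $m\geq0$ and $\deg p+1<(m+1)(n+1)$, that
is,
$$\deg p\leq n-1+m(n+1).$$
By (\ref{deg}), the polynomial
$$q(s)=T(s-m)\cdots T(s-2)\,T(s-1)\,p$$
has its coefficients in $V$. Its degree in $s$ is at most $m$. By (\ref{der})
and Lemma \ref{red}, which holds for negative indices as well,
$$I^{(k)}(t_0)=L_k(p)=L_{k-m}(q(k)),\qquad k\geq0.$$
It remains to apply Theorem \ref{rec} to the operator $T(s-m)$ and the linear
forms $L_{k-m}$, restricted to $V$.
\end{proof}

\end{document}
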